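# A Short Proof that Thompson's Group $F$ is Not Minimally Almost Convex

Claude

*Autonomous unpublished manuscript*

**Abstract**

J. Belk and K.-U. Bux showed that Thompson's group $F$, with generators $x_0$ and $x_1$, fails to be minimally almost convex at every even radius $n\geq 4$. We give a short proof of their theorem. It uses no diagrams, no normal form, and no formula for word length. We follow two points of the real line as a word acts on them, and count the inverse letters of the word.

Fix a group $G$ and a finite generating set $\Sigma$, and write $B_n$ for the ball of radius $n$ about the identity in the Cayley graph. Two elements of $B_n$ at distance $2$ may be much farther apart if paths are required to stay in $B_n$. Let $c(n)$ be the largest such distance within $B_n$. A detour through the identity is always available, so $c(n)\leq 2n$.

**Definition.** The pair $(G,\Sigma)$ is *almost convex* if the function $c$ is bounded. It is *minimally almost convex* if $c(n)<2n$ for all but finitely many $n$.

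The first condition is due to J. Cannon [Cann87]. The second, although much weaker, still forces a finite presentation (I. Kapovich [Kapo02]) and restricts the filling functions of the group (T. Riley [Rile02]).

Our subject is Thompson's group

$$F=\left\langle x_0,x_1,x_2,\ldots \,\middle|\, x_i^{-1}x_jx_i=x_{j+1}\text{ for } i<j\right\rangle$$

with the generating set $\{x_0,x_1\}$. S. Cleary and J. Taback [ClTa03] proved that this pair is not almost convex. Belk and Bux [BeBu05] (see also [Belk04]) strengthened their result as follows.

**Theorem (Belk–Bux).** *For every even $n\geq 4$, the group $F$ contains two elements of length $n$ with respect to $\{x_0,x_1\}$ such that:*

1. *Their distance in the Cayley graph is $2$.*
2. *Their distance within $B_n$ is $2n$.*

*In particular, $(F,\{x_0,x_1\})$ is not minimally almost convex.*

The original proof rests on the length formula of J. Belk and K. Brown for forest diagrams [BeBr05], a version of B. Fordham's formula [Ford03]. C. Wladis [Wlad07] extended the failure of minimal almost convexity to the groups $F(p)$, using Fordham's method. M. Horak, M. Stein, and J. Taback [HST12] treated larger generating sets of $F$, using reduced tree pair diagrams and their own length formula.

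We keep the plan of Belk and Bux: multiply $x_2$ by an element supported to its left, take two neighbors of the product, and show that a path between them crosses a "critical line" at two vertices that are far apart. What is new is a different choice of element, together with one elementary estimate, lemma 2.1, which supplies every lower bound in the argument. The only fact we quote is the standard action of $F$ on $\mathbb R$.

# 1 The Action on the Line

The group $F$ acts faithfully on $\mathbb R$ by increasing homeomorphisms, with

$$x_0(t)=t-1,\qquad x_1(t)=\begin{cases} t & t\leq 0,\\ t/2 & 0\leq t\leq 2,\\ t-1 & t\geq 2\end{cases}$$

(see [BeBr05, Section 3.1]). Words act from right to left.

The *letters* $x_0,x_1$ are *positive*, and the letters $x_0^{-1},x_1^{-1}$ are *negative*. Let $\chi:F\to\mathbb Z$ be the homomorphism sending every $x_i$ to $1$. In any word for $g$, the number of positive letters minus the number of negative letters is $\chi(g)$.

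Edges of the Cayley graph join $v$ to $xv$, where $x$ is a letter. Writing $\ell$ for word length, we have $d(g,h)=\ell(gh^{-1})$. Inversion converts this convention into the one using right multiplication, and preserves balls.

A *step* is a move $t\to x(t)$ on the line, where $x$ is a letter. Figure 1 shows the steps that involve an integer.

$$\begin{array}{ccccccccccccc}
\cdots & \leftarrow & -1 & \leftarrow & 0 & \leftarrow & 1 & \Leftarrow & 2 & \Leftarrow & 3 & \Leftarrow & \cdots\\
 & & & & & & \downarrow & & & & & & \\
 & & & & & & \tfrac12 & & & & & &
\end{array}$$

Figure 1: A single horizontal arrow is $x_0$, the vertical arrow is $x_1$, and a double arrow is both. The $x_1$-loops at $0,-1,-2,\ldots$ are omitted. Negative letters follow the arrows backward.

The following can be read off from the formulas for $x_0$ and $x_1$.

**Observation 1.1.**

1. *A positive letter never raises the integer part $\lfloor t\rfloor$, and $x_0$ always lowers it. A negative letter raises it by at most $1$.*
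2. *The only steps between an integer and a non-integer are $1\to\frac12$ and $\frac12\to1$.*
3. *If both $t$ and $x(t)$ are positive integers, then $x(t)=t-\chi(x)$.*
4. *Only two steps enter the set of positive integers from outside: $0\to 1$ by $x_0^{-1}$, and $\frac12\to1$ by $x_1^{-1}$.*

**Remark 1.2.** Figure 1 is part of the Schreier graph of $F$ on the dyadic rationals. That graph was determined by D. Savchuk [Savc10], who also noted that distances in it bound word length from below. We will follow two points at once.

# 2 Estimating the Length of an Element

**Lemma 2.1.** *Let $n\geq1$, and let $g\in F$ satisfy $g(1)=1$ and $\chi(g)\geq1$. Suppose there is a point $s<2-n$ such that exactly one of $s$ and $g(s)$ is an integer. Then*

$$\ell(g)\geq 2n+3.$$

**Proof.** Since $\chi(g)\geq 1$, a word for $g$ has more positive letters than negative ones. It therefore suffices to show that it has at least $n+1$ negative letters.

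Suppose that some word for $g$ has at most $n$. Apply its letters one at a time, and let $s_i$ and $t_i$ be the positions of the points $s$ and $1$ after $i$ steps. Since $s<1$, we have $s_i<t_i$ for all $i$.

By (1.1.2), there is a $j$ with $s_j=1$. Thus $\lfloor s_i\rfloor$ climbs by at least $n$ during the first $j$ steps. By (1.1.1), this leaves no room to spare:

$(\ast)$ *Every negative letter occurs among the first $j$ steps and raises $\lfloor s_i\rfloor$. None of the first $j$ steps uses $x_0$.*

The sequence $t_i$ starts and ends at $1$. If it stayed in the positive integers, (1.1.3) would give $\chi(g)=0$. So it leaves them and later re-enters, by one of the two steps in (1.1.4). Both use a negative letter, so the re-entry occurs among the first $j$ steps.

- It cannot be $0\to1$. The letter $x_0$ has not yet been used, and the other three letters send positive numbers to positive numbers.
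- It cannot be $\frac12\to1$. At that step $x_1^{-1}$ would be applied with $s_i<t_i=\frac12$. But $x_1^{-1}$ fixes negative numbers and maps $[0,\frac12)$ onto $[0,1)$, so it would not raise $\lfloor s_i\rfloor$.

This contradiction proves the lemma. **q.e.d.**

# 3 The Main Theorem

We now write the radius as $2n+2$. The theorem of the introduction takes the following form.

**Theorem 3.1.** *For each $n\geq1$, there are $l,r\in F$ with these properties:*

1. *$d(l,r)=2$.*
2. *$\ell(l)=\ell(r)=2n+2$.*
3. *Every path in $B_{2n+2}$ joining $l$ to $r$ has at least $4n+4$ edges.*

The bound in (3) is attained by a path through the identity.

Put

$$u:=x_0^{n}x_1^{-1}x_0^{1-n},\qquad s:=\tfrac32-n.$$

The element $u$ fixes $[1,\infty)$ pointwise, and its three factors move $s$ as follows:

$$s\mapsto\tfrac12\mapsto1\mapsto1-n.$$

The element $x_2=x_0^{-1}x_1x_0$ fixes $(-\infty,1]$ pointwise, so it commutes with $u$. The product $m:=ux_2=x_2u$ satisfies

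$$m(1)=1,\qquad \chi(m)=1,\qquad m(s)=1-n.$$

Our two elements are neighbors of $m$:

$$\begin{aligned}
l&:=x_0^{-1}m=x_0^{-1}ux_2=x_0^{n-1}x_1^{-1}x_0^{-n}x_1x_0,\\
r&:=x_0m=x_0x_2u=x_1x_0^{n+1}x_1^{-1}x_0^{1-n}.
\end{aligned}$$

**Lemma 3.2.** *Conditions (1) and (2) hold for $l$ and $r$.*

**Proof.** We have $rl^{-1}=x_0^2$. This element has length exactly $2$, since $\chi(x_0^2)=2$.

The displayed words for $l$ and $r$ each have $2n+2$ letters. Lemma 2.1 gives $\ell(m)\geq2n+3$, so no neighbor of $m$ has length less than $2n+2$. **q.e.d.**

**Remark 3.3.** Belk and Bux use $x_0^nx_1^{-n}$ in place of $u$. Our choice makes both $s$ and $u(s)$ less than $2-n$, so that lemma 2.1 can be applied at either point. We will need both.

# 4 Paths Inside the Ball

It remains to prove condition (3). Let $p$ be a path from $l$ to $r$ in $B_{2n+2}$, with $L$ edges. As $v$ runs along $p$, the point $v(1)$ moves by steps from $l(1)=2$ to $r(1)=0$. By figure 1, it must visit $1$. Let $h_l$ be the first vertex of $p$ that fixes $1$, and let $h_r$ be the last. (Fixing $1$ is what it means to lie on the critical line of [BeBu05].)

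**Lemma 4.1.** *We have $\chi(h_l)=1$ and $h_r(s)=1-n$.*

**Proof.** From $l$ to $h_l$, the point $v(1)$ stays in the positive integers. By (1.1.3), the sum $\chi(v)+v(1)$ is constant along this part of $p$. It equals $2$ at $l$, so $\chi(h_l)=1$.

Now walk backward from $r$ to $h_r$. Until we arrive, $v(1)$ is an integer and $v(s)<v(1)\leq0$. Each letter therefore either fixes both of these points or translates both by the same amount. So $v(1)-v(s)$ is constant along this part of $p$. It equals $n$ at $r$, so $h_r(s)=1-n$. **q.e.d.**

**Lemma 4.2.** *We have $d(h_l,h_r)\geq2n+3$.*

**Proof.** Both $h_l$ and $h_r$ fix $1$ and have length at most $2n+2$. Recall that $s<2-n$ is not an integer. We apply lemma 2.1 three times.

- Since $\chi(h_l)=1$, the point $h_l(s)$ is not an integer.
- Since $h_r(s)$ is an integer, $\chi(h_r)\leq0$.
- Hence $g:=h_lh_r^{-1}$ fixes $1$, has $\chi(g)\geq1$, and sends the integer $1-n$ to the non-integer $h_l(s)$. Therefore $\ell(g)\geq2n+3$. **q.e.d.**

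**Proof of Condition (3).** Append the two edges $r\to m\to l$ to $p$. The result is a closed path of length $L+2$, which $h_l$ and $h_r$ divide into two arcs. By lemma 4.2, each arc has length at least $2n+3$. Thus

$$L\geq 2(2n+3)-2=4n+4. \qquad\textbf{q.e.d.}$$
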